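\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ClD}{\mathrm{Cl}_D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

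\begin{document}

\title{A short proof of the joint Linnik theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blomer, Brumley and Radziwi\l\l{} on the simultaneous equidistribution of Heegner packets on two quaternionic varieties, for discriminants whose Dirichlet $L$-function has no zero close to $1$. A single mollifier, which is a product of quadratic polynomials, handles the equivariant and the non-equivariant problem, and both the discrete and the continuous spectrum. The computer-assisted inequality for Hecke eigenvalues is replaced by a sum of two squares that can be checked by hand. In the non-equivariant problem, which includes the orthogonal complement construction of Gau{\ss}, we also obtain a better rate of convergence.
\end{abstract}

\subjclass[2020]{Primary: 11F67, 11F70, 11M41}
\keywords{Heegner packets, simultaneous equidistribution, mollifiers, Hecke eigenvalues}

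\maketitle

\section{Introduction}

The class group of an imaginary quadratic field acts on the integer points of a sphere and on the CM points of the modular surface. By the work of Linnik \cite{Li} and Duke \cite{Du}, its orbits equidistribute in either space as the discriminant grows. Michel and Venkatesh \cite{MV1} conjectured that a diagonal orbit in the product of two different spaces of this kind equidistributes as well. Aka, Einsiedler and Shapira \cite{AES} made the same prediction for the pairs formed by an integer point on the sphere and the shape of its orthogonal lattice. In their problem an ideal class acts on the second factor through its square.

When two fixed primes are required to split, such questions can be approached through the joinings theorem of Einsiedler and Lindenstrauss \cite{EL}; see \cite{AES,Kh,ALMW}. Blomer and Brumley \cite{BB} gave an analytic treatment for cuspidal test functions under the generalized Riemann hypothesis. Blomer, Brumley and Radziwi\l\l{} \cite{BBR} then proved the following result, whose precise form is Theorem \ref{main} below.

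\begin{theorem}\label{informal}
On quaternionic varieties over $\Q$ attached to maximal orders, both conjectures hold along any sequence of fundamental discriminants $-D$ for which the distance from $1$ to the nearest zero of $L(s,\chi_{-D})$, multiplied by $\log D$, tends to infinity.
\end{theorem}

The purpose of this paper is to prove this theorem, with its error term, in a much simpler way. We keep the plan of \cite{BBR}, and replace its three most laborious parts: the mollification, the inequality that separates Hecke eigenvalues, and the passage from zeros to split primes. Section \ref{strategy} compares the two proofs and says what we have borrowed.

We are not aware of another proof of Theorem \ref{informal}. Assing and Blomer \cite{AB} have put the mechanism of \cite{BBR}, with its truncated exponentials, into an axiomatic form and applied it to Shimura surfaces. A preprint of K.-S.~Kim \cite{KiKS} treats the related mixing conjecture by means of the zero-free half-plane for Dirichlet $L$-functions announced in \cite{Op}. We make no use of that half-plane; see Remark \ref{qrh}.

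\section{The setting and the main theorem}

\subsection{General context}\label{context}

Let $\bB$ be a quaternion algebra over $\Q$ of discriminant $d_\bB$, with a maximal order $\mathbb{O}$, and let $\bG=\mathbf{PB}^\times$. Let $K_f=\prod_pK_p$ be the image of $\widehat{\mathbb{O}}^\times$ in $\bG(\A_f)$, and let $K_\infty\subset\bG(\R)$ be a maximal compact torus. The quaternionic variety
\[
Y=\bG(\Q)\backslash\bG(\A)/K_fK_\infty
\]
carries a probability measure $\mu$ induced by Haar measure. It is a finite union of quotients of the sphere or of the hyperbolic plane. It is the modular surface if $\bB$ is split, and is compact otherwise. We write $C_b^\infty$ for the smooth functions that are bounded together with each of their covariant derivatives.

Let $E$ be the imaginary quadratic field of discriminant $-D$, with class group $\ClD$ and class number $h$. A \emph{Heegner datum of discriminant $-D$} is an embedding $\iota:E\hookrightarrow\bB$ together with an element $g\in\bG(\A)$ such that
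\begin{equation}\label{optimal}
\iota(E)\cap g_f\widehat{\mathbb{O}}g_f^{-1}=\iota(\sO_E),\qquad g_\infty^{-1}\bT(\R)g_\infty=K_\infty,
\end{equation}
where $\bT\subset\bG$ is the torus defined by $\iota$. Let $x\in Y$ be the image of $g$. If $t_\fa$ is a finite idele generating the ideal $\fa$, then $[\fa].x$ denotes the image of $\iota(t_\fa)g$. These points form the Heegner packet. Any of them can serve as the base point $x$, since \eqref{optimal} is preserved when $g$ is replaced by $\iota(t_\fa)g$. A prime is called \emph{split} if it splits in $E$. Such a prime does not divide $d_\bB$.

Now take two algebras $\bB_1,\bB_2$, each with a Heegner datum of discriminant $-D$. For $\nu\in\{1,2\}$ and a function $\varphi$ on $Y_1\times Y_2$, put
\[
P^{\Delta_\nu}(\varphi)=\frac1h\sum_{[\fa]\in\ClD}\varphi([\fa].x_1,[\fa]^\nu.x_2).
\]
The problem of Michel and Venkatesh is the case $\nu=1$. That of \cite{AES} is the case $\nu=2$, with $\bB_1$ the Hamilton quaternions and $\bB_2$ split; see \cite[Section 2]{BBR}.

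\begin{theorem}\label{main}
There is an absolute constant $\rho>0$ with the following property. Suppose that either $\nu=1$ and $\bB_1\not\simeq\bB_2$, or $\nu=2$ and $\bB_1$ is not split. Let $1\le\psi\le\log D$, and suppose that
\begin{equation}\label{zerofree}
L(s,\chi_{-D})\neq0\qquad\text{for }|s-1|<\psi/\log D.
\end{equation}
Then for every $\varphi\in C_b^\infty(Y_1\times Y_2)$ we have, uniformly in the Heegner data,
\[
P^{\Delta_\nu}(\varphi)=\int_{Y_1\times Y_2}\varphi\dd(\mu_1\times\mu_2)+O_{\varphi,\bB_1,\bB_2}(\psi^{-\rho}).
\]
In particular, the joint packets equidistribute along any sequence of discriminants for which \eqref{zerofree} holds with $\psi\to\infty$.
\end{theorem}

This contains \cite[Theorem 2.5]{BBR}. The hypothesis there is that $\psi=o(\log D)$ and that the region $\Re s\ge1-20\psi\log\psi/\log D$, $|\Im s|\le2\psi^2/\log D$ is free of zeros, which implies \eqref{zerofree} once $\psi\ge2$. The error term there is $\psi^{-\rho}$ for $\nu=1$ and $(\log\psi)^{-1/2}$ for $\nu=2$. A power saving for $\nu=2$ is suggested as a possibility in \cite[Remark 2.6]{BBR}.

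\begin{remark}\label{qrh}
If one grants the zero-free half-plane $\Re s>7/8$ of \cite{Op}, then \eqref{zerofree} always holds with $\psi=\frac18\log D$, and the error term becomes $(\log D)^{-\rho}$. The only place where we use \eqref{zerofree} is Lemma \ref{logder}.
\end{remark}

\subsection{Strategy and outline}\label{strategy}

The plan is that of \cite{BBR}. One applies Parseval's identity on the class group, followed by the Cauchy--Schwarz inequality with a mollifier in the manner of \cite{RS}. The resulting moments are evaluated by Duke's theorem on Hecke correspondences, as in \cite{BBK}. One wins if the Hecke eigenvalues of the two test functions differ at enough small split primes. This happens because they differ at more than half of all primes, while about half of the small primes split. Section \ref{reduction} states these steps and deduces Theorem \ref{main}. They are proved as follows.

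\medskip

\emph{Step 1: Section \ref{moments}.} We prove the required form of Duke's theorem. The argument is standard, and we include it for completeness. We work with arbitrary functions in $C_b^\infty$, so that cusp forms and incomplete Eisenstein series need not be treated as separate kinds of test function, and no triple product formula is used.

\medskip

\emph{Step 2: Section \ref{mollifier}.} For $\nu=1$, \cite[Section 5]{BBR} uses two mollifiers built from truncated exponentials of growing degree, and compares them with Euler products. For $\nu=2$, \cite[Section 6]{BBR} uses a different method. We observe that it is enough to save a constant factor on each of about $\log\psi$ blocks of primes, and that a polynomial of degree two achieves this. A small correction makes the polynomial multilinear, and its mean is then obtained by substituting Hecke operators for the variables. The same construction works in all cases. From \cite{BBR} we take the inequality \eqref{e2}, the use of the first test function alone in the asymmetric cases, and the appearance of genus characters when $\nu=2$.

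\medskip

\emph{Step 3: Sections \ref{hecke} and \ref{zeros}.} The discovery that the known symmetric power lifts just suffice to pass density $1/2$, by way of a non-negative polynomial in two variables, is due to \cite[Section 7]{BBR}. The polynomial there has coefficients of up to thirteen digits and is certified by thirty-one squares. Ours is a sum of two squares of quartics whose coefficients are at most $24$ in absolute value. Moreover, we weight the primes by $p^{-1-\eta}\log p$, so that each $L$-function is needed only at a real point $1+\eta$. This removes the prime number theorems and the contour integration of \cite[Sections 7--8]{BBR}.

\subsection{Auxiliary results}\label{inputs}

From now on $D>4$. Implied constants may depend on $\bB_1,\bB_2$ unless they are called absolute, and exponents written as $O(1)$ are absolute. All $L$-functions are taken without their archimedean factors, and $C(\pi)$ is the analytic conductor. Apart from textbook spectral theory and analytic number theory, and Waldspurger's formula \eqref{wald}, we use the following results over $\Q$.

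\begin{enumerate}
\item[(A)] \emph{Subconvexity} \cite[Theorem 1.1]{MV2}. There is $\delta_0>0$ such that $L(1/2,\pi)\ll C(\pi)^{1/4-\delta_0}$ for all unitary cuspidal $\pi$ on $\GL_1$ or $\GL_2$.

\item[(B)] \emph{Bounds towards Ramanujan.} For unitary cuspidal $\pi$ on $\mathrm{PGL}_2$, the Satake parameters at an unramified prime $p$ have modulus at most $p^{7/64}$ \cite[Appendix 2]{Ki}. At any $p$, if a unit vector $\phi_p\in\pi_p$ is fixed by an open subgroup $U_p\subset K_p$, then $\langle y\phi_p,\phi_p\rangle\ll[K_p:U_p]\,p^{-j/5}$ for $y\in K_p\diag(p^j,1)K_p$, $j\ge0$ \cite[Section 2.5.1]{MV2}.

\item[(C)] \emph{Symmetric powers} \cite{GJ,KS1,Ki,KS2}. For cuspidal $\pi$ on $\mathrm{PGL}_2$ and $k\le4$, the lift $\sym^k\pi$ is automorphic and compatible with the local Langlands correspondence. These lifts are all cuspidal, unless one of $\pi$, $\sym^2\pi$, $\sym^3\pi$ is isomorphic to its twist by a non-trivial character.

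\item[(D)] \emph{Rankin--Selberg $L$-functions} \cite[Section 1, Theorems 3 and 5]{Br}. Let $\Pi,\Pi'$ be self-dual cuspidal representations of degree at most $5$ and analytic conductor at most $Q$. Put $e=1$ if $\Pi\simeq\Pi'$ and $e=0$ otherwise. Then $F(s)=(s-1)^eL(s,\Pi\times\Pi')$ is holomorphic and $\ll Q^{O(1)}$ for $|s-1|\le1/2$, and $|F(1)|\gg Q^{-O(1)}$. The local parameters of $\Pi\times\Pi'$ at $p$ have modulus at most $p^{12/13}$.
\end{enumerate}

\section{Reduction to statements about primes}\label{reduction}

\subsection{Weyl criterion}\label{weyl}

If $\nu=1$ we may exchange the two factors. So we assume in all cases that $\bB_1$ is not split, that is, $Y_1$ is compact.

For $N$ coprime to $d_\bB$, let $T_N$ be the Hecke operator on $L^2(Y)$ that averages over the double cosets $K_p\diag(N,1)K_p$, $p\mid N$, normalized by $T_N1=1$. These operators are commuting self-adjoint contractions, and $T_{MN}=T_MT_N$ for coprime $M,N$. For a Laplace eigenfunction $f$, let $\Lambda_f\ge1$ be its eigenvalue under $1+\Delta$. For $f\in C_b^\infty(Y)$, let $\cS(f)$ be the sum of the sup-norms of its covariant derivatives of order at most $k_0$, where $k_0$ is a sufficiently large absolute constant.

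Let $\mathcal{B}_i$ be an orthonormal basis of the discrete spectrum of $Y_i$ orthogonal to the constants, each member of which generates an irreducible representation. To $f_i\in\mathcal{B}_i$ the Jacquet--Langlands correspondence attaches a cuspidal representation $\pi_i$ of $\mathrm{PGL}_2$. It is unramified at $p\nmid d_{\bB_i}$, and is an unramified twist of the Steinberg representation at $p\mid d_{\bB_i}$. Its Hecke eigenvalues $\lambda_i(p)$ are real, and
\begin{equation}\label{eigen}
T_pf_i=\frac{\sqrt p\,\lambda_i(p)}{p+1}f_i,\qquad T_{p^2}f_i=\Big(\frac{\lambda_i(p)^2}{p+1}-\frac1p\Big)f_i .
\end{equation}
The same formulae hold for the Eisenstein series $E_t=E(\cdot,1/2+it)$ on the modular surface, with $2\cos(t\log p)$ in place of $\lambda_i(p)$.

Expanding $\varphi\in C_b^\infty(Y_1\times Y_2)$ in the first variable and then in the second, we get
\[
\varphi=\sum_{f_1\in\mathcal{B}_1\cup\{1\}}f_1\otimes\Big(\sum_{f_2\in\mathcal{B}_2\cup\{1\}}\langle\varphi,f_1\otimes f_2\rangle f_2+\varphi_{f_1}\Big),
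\]
where $\varphi_{f_1}$ lies in the continuous spectrum of $Y_2$. Integration by parts shows that, for every $m$, the coefficients are $O_{\varphi,m}((\Lambda_{f_1}\Lambda_{f_2})^{-m})$, and that each derivative of the whole bracket is $O_{\varphi,m}(\Lambda_{f_1}^{-m})$. The number of basis elements and the sup-norms of their derivatives grow polynomially with the eigenvalue. Hence $\varphi_{f_1}\in C_b^\infty(Y_2)$ and $\cS(\varphi_{f_1})\ll_{\varphi,m}\Lambda_{f_1}^{-m}$.

The terms with a constant factor contribute $\int\varphi+O_\varphi(D^{-\delta})$, by Theorem \ref{duke} below with $\fn=\sO_E$ and $f'=1$. It therefore suffices to prove
\begin{equation}\label{goal}
P^{\Delta_\nu}(f_1\otimes f_2)\ll\cS(f_1)\cS(f_2)\,\Lambda\,\psi^{-\rho}
\end{equation}
when $f_1\in\mathcal{B}_1$, and $f_2$ is either an element of $\mathcal{B}_2$ or a function in $C_b^\infty(Y_2)$ lying in the continuous spectrum. Here $\Lambda=\Lambda_{f_1}\Lambda_{f_2}$ in the former case and $\Lambda=\Lambda_{f_1}$ in the latter. We fix such a pair $f_1,f_2$.

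\subsection{Reduction to short sums over split primes}

We say that we are in the \emph{symmetric case} if $\nu=1$ and $f_2\in\mathcal{B}_2$, and in the \emph{asymmetric case} otherwise. For $p\nmid d_{\bB_1}d_{\bB_2}$ put
\[
a(p)=\begin{cases}\lambda_1(p)-\lambda_2(p)&\text{in the symmetric case},\\ \lambda_1(p)&\text{in the asymmetric case}.\end{cases}
\]
The following bound, proved in Section \ref{mollifier}, involves no hypothesis on zeros.

\begin{theorem}\label{blocks}
There is an absolute constant $0<c_0\le1$ with the following property. Let $R\ge2$, $0<\kappa\le1$, $X\ge6$ and an integer $J\ge1$ be given, with $X^{R^J}\le D^{c_0}$. Let $\cP_j$ be the set of split primes in $(X^{R^{j-1}},X^{R^j}]$, and suppose that
\begin{equation}\label{gap}
\sum_{p\in\cP_j}\frac{a(p)^2}{p}\ge\kappa\qquad(1\le j\le J).
\end{equation}
Then, with a constant $C\ge1$ depending only on $R$ and $\kappa$,
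\[
|P^{\Delta_\nu}(f_1\otimes f_2)|^2\ll_{R,\kappa}\cS(f_1)^2\cS(f_2)^2\Big(e^{-\kappa J/40}+\frac{C^J}{\log X}\Big).
\]
\end{theorem}

It rests on a form of Duke's theorem, proved in Section \ref{moments}, which concerns a single quaternionic variety and a single Heegner datum.

\begin{theorem}\label{duke}
There are absolute constants $A>0$ and $0<\delta<1$ with the following property. Let $\nu\in\{1,2\}$, and let $\fn\subset\sO_E$ be an ideal whose norm $n$ is a product of distinct split primes. Then for $f,f'\in C_b^\infty(Y)$,
\[
\frac1h\sum_{[\fa]\in\ClD}f([\fa\fn]^\nu.x)\,\overline{f'([\fa]^\nu.x)}=\langle T_{n^\nu}f,f'\rangle+O\big(\cS(f)\cS(f')\,n^AD^{-\delta}\big).
\]
\end{theorem}

\subsection{Ensuring a gap in every block}

For $0<\eta<1$ and a function $F$ on the primes, write
\[
\E_\eta F=\eta\sum_{p\,\nmid\,d_{\bB_1}d_{\bB_2}}F(p)\frac{\log p}{p^{1+\eta}}.
\]
This is integration against a positive measure of total mass $1+O(\eta)$. The next two results are proved in Sections \ref{hecke} and \ref{zeros}.

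\begin{theorem}\label{separation}
There are absolute constants $0<\kappa\le1$ and $A_1\ge1$ with the following property. If $\eta\Lambda^{A_1}$ is sufficiently small in terms of $\bB_1,\bB_2$, then every set $\cP$ of primes not dividing $d_{\bB_1}d_{\bB_2}$ with $\E_\eta\one_\cP\ge0.4998$ satisfies
\[
\sum_{p\in\cP}\frac{a(p)^2}{p}\ge\kappa .
\]
\end{theorem}

\begin{theorem}\label{split}
There is an absolute constant $R\ge2$ with the following property. Suppose that \eqref{zerofree} holds, where $\psi\le\log D$ is sufficiently large in terms of $\bB_1,\bB_2$. Let $\log X\ge\psi^{-1/4}\log D$ and $\eta=1/(\sqrt R\log X)$. Then the set $\cP$ of split primes in $(X,X^R]$ satisfies $\E_\eta\one_\cP\ge0.4998$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\kappa,A_1,R$ from these two theorems, and then $C$ from Theorem \ref{blocks}. We prove \eqref{goal} for a small absolute $\rho\le1/(2A_1)$. The bound is trivial unless $\psi$ is large and $\Lambda\le\psi^\rho$, so we assume both.

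Define $X$ by $\log X=\psi^{-1/4}\log D$, so that $\log X\ge\psi^{3/4}$. For each $j\ge1$, Theorem \ref{split} applied to $X^{R^{j-1}}$ gives an $\eta\le\psi^{-3/4}$ with $\E_\eta\one_{\cP_j}\ge0.4998$. Since $\eta\Lambda^{A_1}\le\psi^{-1/4}$, Theorem \ref{separation} gives \eqref{gap}.

Let $J$ be the largest integer with $\max(R,C)^J\le\psi^{1/8}$. Then $X^{R^J}\le D^{\psi^{-1/8}}\le D^{c_0}$ and $C^J/\log X\le\psi^{-5/8}$, while $J\gg\log\psi$ with an absolute constant. Theorem \ref{blocks} now gives \eqref{goal}.
\end{proof}

\section{Twisted moments}\label{moments}

In this section we prove Theorem \ref{duke} by a spectral expansion at level $n^\nu$. For other versions of this argument see \cite[Sections 9--10]{BBK}, \cite[Section 4]{BBR} and \cite[Section 3]{KiKS}.

We drop $\iota$ from the notation. Let $p$ be split, and suppose that the valuations of the two components of $t\in E_p^\times=\Q_p^\times\times\Q_p^\times$ differ by $j\ge0$. Then
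\begin{equation}\label{cartan}
g_p^{-1}tg_p\in K_p\,\diag(p^j,1)\,K_p .
\end{equation}
Indeed, after scaling we have $t\in\sO_{E,p}\setminus p\sO_{E,p}$. By \eqref{optimal}, $g_p^{-1}tg_p$ then lies in $\mathbb{O}_p\setminus p\mathbb{O}_p$, and its determinant has valuation $j$.

\subsection{Weyl sums at level $N$}

Let $\xi$ be a character of $\ClD$ with $\xi^2=1$. By genus theory there are $O_\varepsilon(D^\varepsilon)$ such characters, and each is of the form $\chi_d\circ\mathrm{N}_{E/\Q}$ for a factorization $-D=dd'$ into fundamental discriminants, where $d=1$ is allowed. Using the probability Haar measure, put
\[
\ell_\xi(F)=\int_{\bT(\Q)\backslash\bT(\A)}F(tg)\xi(t)\dd t .
\]

Let $N$ be a positive integer composed of split primes, and let $U=\prod_pU_p$ be a $K_f$-conjugate of the Hecke congruence subgroup $K_0(N)\subset K_f$. The reduced norms of the corresponding units fill out $\widehat\Z^\times$, so the only one-dimensional automorphic representation with a $U$-fixed vector is the trivial one. The rest of the spectrum of $\bG(\Q)\backslash\bG(\A)/UK_\infty$ is spanned by factorizable unit vectors $\phi$ in infinite-dimensional discrete representations and, if $\bB$ is split, by unitary Eisenstein series $\phi$ attached to factorizable unit sections. We write $\int\cdots\dd\phi$ for the spectral sum and integral over an orthonormal family of these. The $\phi$ with $\Lambda_\phi\le V$ have total measure $\ll(NV)^{O(1)}$.

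\begin{lemma}\label{weylsum}
For each such $\phi$ we have $\ell_\xi(\phi)\ll_\varepsilon(N\Lambda_\phi)^{O(1)}D^{-\delta_0+\varepsilon}$.
\end{lemma}

\begin{proof}
In the local integrals we give volume $1$ to $\bT(\R)$ and to the image of each $\sO_{E,p}^\times$. The product measure gives $\bT(\Q)\backslash\bT(\A)$ volume $h$, and $h\gg_\varepsilon D^{1/2-\varepsilon}$ by Siegel's theorem.

Suppose first that $\phi=\otimes\phi_v$ is in the discrete spectrum, with Jacquet--Langlands lift $\pi$. Then $C(\pi)\ll(N\Lambda_\phi)^{O(1)}$. Put $\mathcal{L}(s)=L(s,\pi\otimes\chi_d)L(s,\pi\otimes\chi_{d'})$. Waldspurger's formula (\cite[Proposition 7]{Wa}, \cite[Theorem 1.4]{YZZ}) states that, up to an absolute constant factor, $|\ell_\xi(\phi)|^2$ equals
\begin{equation}\label{wald}
\frac{\sqrt D}{h^2}\,\frac{\mathcal{L}(1/2)}{L(1,\Ad\,\pi)}\prod_{p\mid d_\bB ND}\frac{L_p(1,\chi_{-D})L_p(1,\Ad\,\pi)}{\zeta_p(2)\mathcal{L}_p(1/2)}\int_{\bT(\Q_p)}\langle g_p^{-1}tg_p\phi_p,\phi_p\rangle\xi_p(t)\dd t .
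\end{equation}
Here the $\phi_p$ are unit vectors. By \eqref{optimal}, the archimedean integral and the factors at the remaining primes are equal to $1$.

Each ratio of local $L$-factors in \eqref{wald} is $O(1)$. If $p$ is not split, then $\bT(\Q_p)$ has volume at most $2$, which bounds the integral. If $p$ is split, the integral is $\ll[K_p:U_p]$ by \eqref{cartan} and (B). So the product is $\ll_\varepsilon N^{O(1)}D^\varepsilon$. We also have $L(1,\Ad\,\pi)\gg(N\Lambda_\phi)^{-O(1)}$ by (D), and $\mathcal{L}(1/2)\ll(N\Lambda_\phi)^{O(1)}D^{1/2-2\delta_0}$ by (A). This proves the bound.

Now let $\bB$ be split, and let $\phi$ be attached to a section $\otimes\phi_v$ induced from a unitary idele class character $\vartheta$. Then $C(\vartheta)\ll(N\Lambda_\phi)^{O(1)}$, and we use Hecke's computation. Conjugating the datum by $\bG(\Q)$, moving the base point and multiplying $g$ on the right by an element of $K_f$ do not affect the claim. So we may assume that $g_f=1$ and that $E$ acts on row vectors through a basis $(\tau,1)$ of $\sO_E$. Since $\bT(\Q)$ acts simply transitively on $\mathbb{P}^1(\Q)$, unfolding gives, in the sense of analytic continuation,
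\[
\ell_\xi(\phi)=\frac1h\prod_vI_v,\qquad I_v=\int_{\bT(\Q_v)}\phi_v(tg_v)\xi_v(t)\dd t .
\]
We have $|I_\infty|=|\Im\tau|^{1/2}\le D^{1/4}$. At a prime $p$ we represent $t$ by an element of $\sO_{E,p}\setminus p\sO_{E,p}$, whose matrix has a primitive bottom row. For $p\nmid N$ this gives $\phi_p(t)=\vartheta_p(\mathrm{N}t)|\mathrm{N}t|_p^{1/2}$, and hence
\[
I_p=\frac{L_p(1/2,\vartheta\chi_d)L_p(1/2,\vartheta\chi_{d'})}{L_p(1,\vartheta^2)} .
\]
For $p\mid N$ it gives $|\phi_p(t)|\le|\mathrm{N}t|_p^{1/2}\sup_{K_p}|\phi_p|$, so that $I_p$ converges absolutely and is $\ll[K_p:U_p]^{1/2}$. Therefore
\[
\ell_\xi(\phi)\ll N^{O(1)}\,\frac{D^{1/4}}h\,\frac{|L(1/2,\vartheta\chi_d)L(1/2,\vartheta\chi_{d'})|}{|L(1,\vartheta^2)|}.
\]
We conclude by (A) and the classical bound $1/L(1,\vartheta^2)\ll C(\vartheta)^{O(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{duke}}

Choose $t_\fn$ with component $1$ at all $p\nmid n$. Put $N=n^\nu$, $b=g^{-1}t_\fn^\nu g$ and $F(y)=f(yb)\overline{f'(y)}$. The function $F$ is invariant under $K_\infty$ and under $U=K_f\cap bK_fb^{-1}$. By \eqref{cartan}, $U$ is $K_f$-conjugate to $K_0(N)$, and the mean of $F$ is $\langle T_Nf,f'\rangle$.

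By orthogonality of characters, the average in Theorem \ref{duke} equals $\sum_{\xi^\nu=1}\ell_\xi(F)$. Translation by $b\in\bG(\A_f)$ commutes with differentiation, so $\|(1+\Delta)^kF\|_2\ll\cS(f)\cS(f')$ for $2k\le k_0$. In particular, the spectral expansion of $F$ converges locally uniformly, and the Cauchy--Schwarz inequality gives
\[
\big|\ell_\xi(F)-\one_{\xi=1}\langle T_Nf,f'\rangle\big|\le\|(1+\Delta)^kF\|_2\Big(\int|\ell_\xi(\phi)|^2\Lambda_\phi^{-2k}\dd\phi\Big)^{1/2}.
\]
For a large absolute $k$, Lemma \ref{weylsum} bounds this by $O_\varepsilon(\cS(f)\cS(f')N^{O(1)}D^{-\delta_0+\varepsilon})$. It remains to sum over the $O_\varepsilon(D^\varepsilon)$ characters $\xi$. \qed

\section{Proof of Theorem \ref{blocks}: the mollifier}\label{mollifier}

Put $\nu_1=1$ and $\nu_2=\nu$. For a character $\chi$ of $\ClD$ let
\[
W_i(\chi)=\frac1h\sum_{[\fa]\in\ClD}f_i([\fa]^{\nu_i}.x_i)\overline{\chi(\fa)} .
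\]
Parseval's identity gives
\begin{align}
P^{\Delta_\nu}(f_1\otimes f_2)&=\sum_\chi W_1(\chi)W_2(\overline\chi),\label{parseval1}\\
\sum_\chi|W_i(\chi)|^2\chi(\fn)&=\frac1h\sum_{[\fa]\in\ClD}f_i([\fa\fn]^{\nu_i}.x_i)\,\overline{f_i([\fa]^{\nu_i}.x_i)}.\label{parseval2}
\end{align}

Let $\cP=\cP_1\cup\dots\cup\cP_J$. We work in the cube $[-1,1]^\cP$, and write $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ for the Euclidean inner product and norm in the coordinates $p\in\cP_j$. Each $\chi$ defines a point $w(\chi)=w(\overline\chi)$ of the cube by
\[
w_p(\chi)=\tfrac12\big(\chi(\fp)+\chi(\overline\fp)\big),\qquad p\sO_E=\fp\overline\fp .
\]
Put $\omega_p=\sqrt p\,\lambda_1(p)/(p+1)$. Put $\omega'_p=\sqrt p\,\lambda_2(p)/(p+1)$ in the symmetric case, and $\omega_p'=0$ in the asymmetric case. The points $\omega,\omega'$ lie in the cube by \eqref{eigen}. Since all $p\in\cP$ exceed $6$, the hypothesis \eqref{gap} gives
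\begin{equation}\label{distance}
\|\omega-\omega'\|_j^2\ge\kappa/2\qquad(1\le j\le J).
\end{equation}

\subsection{Heuristic}

This paragraph is only motivation. Under the weights $|W_1(\chi)|^2$, the coordinates of $w(\chi)$ behave like independent random variables with means $\omega_p$. Under $|W_2(\chi)|^2$ they are centered near $\omega'_p$. The sum \eqref{parseval1} is at most the Hellinger affinity of the two weights, and for product measures this affinity factors over the blocks, as in Kakutani's theorem \cite{Ka}. By \eqref{distance}, each block has a linear statistic of bounded variance whose two means are a fixed distance apart. This should save a constant factor per block, and two moments are enough to see such a saving.

\subsection{Construction of the mollifier}

Put $\theta=\kappa/10$, and define
\[
c_p=\frac{2\theta(\omega_p-\omega'_p)}{\|\omega-\omega'\|_j^2}\quad(p\in\cP_j),\qquad z_j(w)=\langle c,w-\omega'\rangle_j,\qquad Z_j=z_j-\theta .
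\]
Then $Z_j(\omega)=\theta$ and $Z_j(\omega')=-\theta$, and \eqref{distance} gives $\|c\|_j^2\le4\theta/5$. Our mollifiers are the polynomials
\[
M^\pm=\prod_{j=1}^JM_j^\pm,\qquad M_j^\pm(w)=1\pm Z_j(w)+\frac12Z_j(w)^2+\frac12\sum_{p\in\cP_j}c_p^2(1-w_p^2).
\]
The last sum cancels the terms $w_p^2$ in $\frac12Z_j^2$. Hence $M^\pm$ is \emph{multilinear}: it has degree at most one in each variable. The last sum is also non-negative on the cube. For real $Z$ the numbers $1\pm Z+Z^2/2$ are positive, and
\begin{equation}\label{e2}
(1+Z+Z^2/2)(1-Z+Z^2/2)=1+Z^4/4\ge1 .
\end{equation}
Thus $M_j^\pm>0$ and $M^+M^-\ge1$ on the cube. By \eqref{parseval1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|P^{\Delta_\nu}(f_1\otimes f_2)|^2\le\Big(\sum_\chi|W_1(\chi)|^2M^-(w(\chi))\Big)\Big(\sum_\chi|W_2(\chi)|^2M^+(w(\chi))\Big).
\end{equation}

We record two upper bounds. Since $\frac12\theta^2+\frac12\|c\|_j^2\le\frac12\theta$ and $|z|\le\theta/4+z^2/\theta$, we have
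\begin{equation}\label{upper}
M_j^-(\omega)\le1,\qquad M_j^+\le1-\frac\theta2+|z_j|+\frac{z_j^2}2\le1-\frac\theta4+\frac{2z_j^2}\theta .
\end{equation}

\subsection{Evaluation of the mollified moments}

Let $\varsigma_i$ be the joint spectral measure of the operators $(T_{p^{\nu_i}})_{p\in\cP}$ with respect to $f_i$. It is a positive measure on the cube, of mass $\|f_i\|_2^2\le\cS(f_i)^2$, and $\varsigma_1$ is the unit mass at $\omega$. We take $c_0=\delta/(8A+8)$, with $A$ and $\delta$ from Theorem \ref{duke}.

\begin{lemma}\label{evaluate}
For $i=1,2$ we have
\[
\sum_\chi|W_i(\chi)|^2M^\pm(w(\chi))=\int M^\pm\dd\varsigma_i+O\big(\cS(f_i)^2D^{-\delta/2}\big).
\]
\end{lemma}

\begin{proof}
Write $M^\pm(w)=\sum_nm_n\prod_{p\mid n}w_p$, where $n$ runs over squarefree integers. The product $\prod_{p\mid n}w_p(\chi)$ is the average of $\chi(\fn)$ over the ideals $\fn$ of norm $n$, and $\langle T_{n^{\nu_i}}f_i,f_i\rangle=\int\prod_{p\mid n}w_p\dd\varsigma_i$. So \eqref{parseval2} and Theorem \ref{duke} give the stated main term, with error $\ll\cS(f_i)^2D^{-\delta}\sum_n|m_n|n^A$.

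The absolute values of the coefficients of $Z_j$ sum to at most $2\sum_{p\in\cP_j}|c_p|+\theta\le|\cP_j|^{1/2}$. Those of $M_j^\pm$ therefore sum to at most $3|\cP_j|\le X^{2R^j}$. Each monomial of $M_j^\pm$ involves at most two primes. Hence both $\sum_n|m_n|$ and every $n$ that occurs are at most $\prod_jX^{2R^j}\le X^{4R^J}\le D^{4c_0}$. This gives $\sum_n|m_n|n^A\le D^{\delta/2}$.
\end{proof}

The next lemma says that $\varsigma_2$ is concentrated where $z_j$ is small. It is the only point of this section at which the different cases are argued separately.

\begin{lemma}\label{concentrate}
On the support of $\varsigma_2$, each $|z_j|$ is bounded by a constant depending only on $R$. Moreover,
\[
\int z_j^2\dd\varsigma_2\ll\frac{\cS(f_2)^2}{\log X}.
\]
\end{lemma}

\begin{proof}
In the symmetric case $\varsigma_2$ is the unit mass at $\omega'$, where $z_j=0$. In the asymmetric case $z_j(w)=\langle c,w\rangle_j$, and so $|z_j(w)|\le\|w\|_j$.

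If $\nu=2$, then \eqref{eigen} and (B) show that $w_p\ll p^{-3/4}$ on the support, with an absolute constant. Hence $z_j^2\ll X^{-1/2}$ there, which gives both claims.

It remains to treat $\nu=1$ with $f_2$ in the continuous spectrum. Then $\varsigma_2$ is a constant multiple of the image of $|\langle f_2,E_t\rangle|^2\dd t$ under the map $w_p(t)=2\sqrt p\cos(t\log p)/(p+1)$. The first claim follows from $\|w(t)\|_j^2\le4\sum_{p\in\cP_j}1/p$ and Mertens' theorem. Since $\|E_t\|_{L^1}\ll(1+|t|)^{O(1)}$, integration by parts gives $|\langle f_2,E_t\rangle|^2\ll\cS(f_2)^2/(1+t^2)$. Finally, we use $\int_\R(p/q)^{it}(1+t^2)^{-1}\dd t=\pi\min(p/q,q/p)$, the inequality $2|c_pc_q|/\sqrt{pq}\le c_p^2/q+c_q^2/p$, and Chebyshev's bound for primes, to get
\[
\int_\R\frac{z_j(w(t))^2}{1+t^2}\dd t\ll\sum_{p,q\in\cP_j}\frac{|c_pc_q|}{\sqrt{pq}}\min\Big(\frac pq,\frac qp\Big)\le\sum_{p\in\cP_j}c_p^2\sum_{q\text{ prime}}\min\Big(\frac p{q^2},\frac1p\Big)\ll\frac1{\log X}.\qedhere
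\]
\end{proof}

\subsection{End of the proof}

By Lemma \ref{evaluate} and \eqref{upper}, the first factor in \eqref{CS} is $\ll\cS(f_1)^2$. By Lemma \ref{concentrate} there is $C_1=C_1(R,\kappa)\ge1$ such that $1+2z_j^2/\theta\le C_1$ on the support of $\varsigma_2$. Multiplying the bounds \eqref{upper} and telescoping, we find that on this support
\[
M^+\le\Big(1-\frac\theta4\Big)^J+C_1^{J}\sum_{j=1}^J\frac{2z_j^2}\theta .
\]
By Lemmas \ref{evaluate} and \ref{concentrate}, the second factor in \eqref{CS} is therefore
\[
\ll_\kappa\cS(f_2)^2\Big(e^{-\theta J/4}+\frac{JC_1^J}{\log X}+D^{-\delta/2}\Big).
\]
Since $D^{-\delta/2}\ll1/\log X$, Theorem \ref{blocks} follows with $C=2C_1$. \qed

\section{Distribution of Hecke eigenvalues}\label{hecke}

In this section we prove Theorem \ref{separation}. We look for a polynomial in the Hecke eigenvalues that is divisible by $a(p)$ and whose mean exceeds its standard deviation. Such a function cannot be negligible on half of the primes. Combining moments with the Cauchy--Schwarz inequality in this way is familiar from refinements of strong multiplicity one; see \cite{Wal} and \cite[Section 7.1]{BBR}.

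\subsection{Cuspidality of symmetric powers}

The following lemma is the counterpart of \cite[Lemma 7.1]{BBR}.

\begin{lemma}\label{cuspidal}
For $f_i\in\mathcal{B}_i$ and $1\le k\le4$, the representation $\sym^k\pi_i$ is cuspidal. In the symmetric case, $\sym^k\pi_1\not\simeq\sym^k\pi_2$.
\end{lemma}

\begin{proof}
At every prime, the Weil--Deligne parameter of $\pi_i$ is trivial on inertia, and so are its symmetric powers. A self-twist has finite order, and a non-trivial character of finite order over $\Q$ is ramified at some prime. So no $\sym^k\pi_i$ has a non-trivial self-twist, and (C) gives cuspidality. If $\bB_1\not\simeq\bB_2$, some prime divides exactly one of $d_{\bB_1},d_{\bB_2}$. At that prime, exactly one of $\sym^k\pi_1$, $\sym^k\pi_2$ has non-zero monodromy.
\end{proof}

\subsection{The available moments}

Let $U_0,\dots,U_4$ be the Chebyshev polynomials
\[
1,\qquad x,\qquad x^2-1,\qquad x^3-2x,\qquad x^4-3x^2+1 .
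\]
The products $e_{ij}=U_i(x)U_j(y)$ are orthonormal for the product $\mathrm{ST}$ of two Sato--Tate measures. We call a polynomial \emph{admissible} if it is a combination of the monomials $x^iy^j$ with $i,j\le4$ and the monomials $x^i,y^i$ with $i\le8$. We regard a polynomial as a function on the primes by substituting $x=\lambda_1(p)$, $y=\lambda_2(p)$. In the asymmetric case we allow only polynomials in $x$, and $\pi_2$ and $y$ are to be omitted from what follows.

\begin{lemma}\label{ST}
There is an absolute constant $A_1\ge1$ such that, if $\eta\Lambda^{A_1}$ is sufficiently small, every admissible polynomial $\Phi$ satisfies
\[
\E_\eta\Phi=\int\Phi\dd\mathrm{ST}+O_\Phi(\eta\Lambda^{A_1}).
\]
\end{lemma}

\begin{proof}
Admissible polynomials are spanned by products of two of the functions $U_k(x)$, $U_k(y)$ with $0\le k\le4$. So we may assume that $\Phi(p)=\lambda_\Pi(p)\lambda_{\Pi'}(p)$, where each of $\Pi,\Pi'$ is trivial or is one of the lifts in Lemma \ref{cuspidal}. These are self-dual and cuspidal, with conductor $\ll\Lambda^{O(1)}$. By that lemma, $\int\Phi\dd\mathrm{ST}$ is the number $e$ in (D). By (D) and Cauchy's estimate we have $F'/F(1+\eta)\ll\Lambda^{O(1)}$, provided that $A_1$ is large and $\eta\Lambda^{A_1}$ is small. In other words,
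\[
-\eta\frac{L'}L(1+\eta,\Pi\times\Pi')=e+O(\eta\Lambda^{O(1)}).
\]

The left side is $\E_\eta\Phi$ plus the contributions of the primes dividing $d_{\bB_1}d_{\bB_2}$ and of the higher powers of the other primes. The former is $O(\eta)$ by (D). For the latter, let $\beta_p$ be the largest modulus of a Satake parameter of $\pi_1$ or $\pi_2$. Then $\beta_p^8\le p^{7/8}$ by (B), and also $\beta_p^8\ll1+\sum_iU_4(\lambda_i(p))^2$. The contribution is thus
\[
\ll\eta\sum_p\sum_{k\ge2}\frac{\beta_p^{8k}\log p}{p^k}\ll\eta\sum_p\frac{\beta_p^8\log p}{p^{9/8}}\ll\eta\Big(1+\sum_iL\big(\tfrac{17}{16},\sym^4\pi_i\times\sym^4\pi_i\big)\Big),
\]
since these $L$-functions have non-negative coefficients. By (D) this is $\ll\eta\Lambda^{O(1)}$.
\end{proof}

\subsection{A sum of two squares}

Put
\begin{align*}
u&=(x-y)^2(x^2+4xy+y^2+9),\\
v&=x^4+y^4-6xy(x^2+xy+y^2)+4(x^2+6xy+y^2)-6 .
\end{align*}
The polynomial $u$ is the one we want. Its square is not admissible, and the role of $v$ is to cancel the offending monomials.

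\begin{lemma}\label{poly}
The polynomials $u$ and $3(u-16)^2+v^2$ are admissible. Their integrals against $\mathrm{ST}$ are $16$ and $766$, respectively.
\end{lemma}

What matters is that $766<768=3\cdot16^2$.

\begin{proof}
Admissibility of $u$ is clear. In descending powers of $x$,
\begin{align*}
u-16&=x^4+2y\,x^3+(9-6y^2)x^2+(2y^3-18y)x+\cdots,\\
v&=x^4-6y\,x^3+(4-6y^2)x^2+(24y-6y^3)x+\cdots,
\end{align*}
and hence
\begin{align*}
(u-16)^2&=x^8+4y\,x^7+(18-8y^2)x^6-20y^3x^5+\cdots,\\
v^2&=x^8-12y\,x^7+(8+24y^2)x^6+60y^3x^5+\cdots .
\end{align*}
So the terms of $3(u-16)^2+v^2$ of degree at least $5$ in $x$ are just $4x^8+62x^6$. By the symmetry between $x$ and $y$, this polynomial is admissible. In the orthonormal basis,
\begin{align*}
u-16&=(e_{40}+e_{04})+2(e_{31}+e_{13})-6e_{22}+6(e_{20}+e_{02})-10e_{11},\\
v&=(e_{40}+e_{04})-6(e_{31}+e_{13})-6e_{22}+(e_{20}+e_{02}).
\end{align*}
Thus $u-16$ has mean $0$. The squared norms are $2+8+36+72+100=218$ and $2+72+36+2=112$, and $3\cdot218+112=766$.
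\end{proof}

\subsection{Proof of Theorem \ref{separation}}

We write $o(1)$ for a quantity that tends to $0$ with $\eta\Lambda^{A_1}$. In the symmetric case, take $u$ as above, $m=16$ and $V=766/3$. In the asymmetric case, take instead
\[
u=x^2(4-x^2)=2+U_2(x)-U_4(x),\qquad m=2,\qquad V=2 .
\]
By Lemmas \ref{ST} and \ref{poly}, and because $v^2\ge0$, we have in both cases
\[
\E_\eta(u-m)=o(1),\qquad\E_\eta(u-m)^2\le V+o(1).
\]

Now $2\one_\cP u=2m\one_\cP+(u-m)+(2\one_\cP-1)(u-m)$, and $|2\one_\cP-1|=1$. The Cauchy--Schwarz inequality gives
\[
2\,\E_\eta(\one_\cP u)\ge0.9996\,m-\sqrt V-o(1)\ge0.01 ,
\]
since $0.9996\cdot16=15.9936$ and $\sqrt{766/3}<15.98$, while $0.9996\cdot2-\sqrt2>0.5$.

In both cases $u(p)=a(p)b(p)$ for a fixed cubic polynomial $b$. By Lemma \ref{ST}, $\E_\eta b^2\ll\E_\eta(1+x^8+y^8)\ll1$ with absolute constants. Since $\eta p^{-\eta}\log p\le1$, a second application of Cauchy--Schwarz gives
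\[
\sum_{p\in\cP}\frac{a(p)^2}p\ge\E_\eta(\one_\cP a^2)\ge\frac{(\E_\eta(\one_\cP u))^2}{\E_\eta b^2}\ge\kappa
\]
for an absolute $\kappa>0$. \qed

\section{Zeros near $1$ and small split primes}\label{zeros}

\subsection{The logarithmic derivative}

As in \cite[Section 8.2]{BBR}, we control $L'/L$ through its derivative, using the positivity that underlies Linnik's density lemma. With our weights it is enough to do this on the real axis.

\begin{lemma}\label{logder}
If \eqref{zerofree} holds with $1\le\psi\le\log D$, then
\[
\frac{L'}L(\sigma,\chi_{-D})\ll\frac{\log D}{\sqrt\psi}\qquad(1<\sigma\le2).
\]
\end{lemma}

\begin{proof}
Write $G(\sigma)$ for the left side. The Dirichlet series gives $G(\sigma)\ll1/(\sigma-1)$. The Hadamard factorization \cite[Chapter 12]{Da} gives
\[
G(\sigma)=\sum_\varrho\Re\frac1{\sigma-\varrho}-\frac12\log\frac D\pi-\frac12\frac{\Gamma'}\Gamma\Big(\frac{\sigma+1}2\Big),
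\]
where $\varrho$ runs over the non-trivial zeros. Put $r=\psi/\log D$. Taking $\sigma=1+r$, we find
\[
\sum_\varrho\frac r{|1+r-\varrho|^2}\le\sum_\varrho\Re\frac1{1+r-\varrho}\ll\log D .
\]
By \eqref{zerofree} we have $|1+r-\varrho|\le2|1-\varrho|\le2|\sigma-\varrho|$ for all $\sigma\ge1$. Hence, for $1\le\sigma\le2$,
\[
G'(\sigma)\ll1+\sum_\varrho\frac1{|\sigma-\varrho|^2}\ll\frac{(\log D)^2}\psi .
\]
For $\sigma\ge\sigma_0=1+\sqrt\psi/\log D$ the lemma follows from the trivial bound. For smaller $\sigma$ it follows by integrating $G'$ from $\sigma$ to $\sigma_0$.
\end{proof}

\subsection{Proof of Theorem \ref{split}}

The indicator function of the split primes is $\frac12(1+\chi_{-D}-\one_{p\mid D})$. We have $\eta\le\psi^{1/4}/\log D\le(\log D)^{-3/4}$. So Lemma \ref{logder} and the bound $\sum_{p\mid D}(\log p)/p\ll\log\log D$ give
\[
\E_\eta\chi_{-D}=-\eta\frac{L'}L(1+\eta,\chi_{-D})+O(\eta)\ll\psi^{-1/4},\qquad\E_\eta\one_{p\mid D}\ll\eta\log\log D\ll\psi^{-1/4}.
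\]
Thus the split primes have mass $\frac12+O(\psi^{-1/4})$. The primes outside $(X,X^R]$ have mass at most
\[
\eta\sum_{p\le X}\frac{\log p}p+X^{-R\eta/2}\,\eta\sum_p\frac{\log p}{p^{1+\eta/2}}\ll\frac1{\sqrt R}+e^{-\sqrt R/2},
\]
with an absolute constant. We choose $R$ so that this mass is at most $10^{-4}$. For large $\psi$ we then have $\E_\eta\one_\cP\ge0.4998$. \qed

\end{document}
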